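\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\partial\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diam}{\operatorname{diam}}

\title{Sets of convergence of linear combinations of iterates of an inner function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $f$ be an inner function fixing the origin, other than a rotation. Nicolau proved that the series of iterates $\sum a_nf^n$ converges almost everywhere on the unit circle if $\sum|a_n|^2<\infty$, and almost nowhere otherwise. We measure the exceptional sets. If $a_n\to0$ and $\sum|a_n|=\infty$, the series converges to any prescribed value on a set of Hausdorff dimension one. This was known for finite Blaschke products, and for general inner functions even the existence of one such point was an open problem. When $\sum|a_n|^2=\infty$, we give conditions on a gauge function under which the sets of convergence and of boundedness have infinite Hausdorff measure. These conditions are sharp for every sequence of coefficients. We also prove a Tauberian form of Nicolau's theorem with no growth assumption, and show that the sum of the series may omit a value in the disc.
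\end{abstract}

\section{Introduction}

An analytic selfmapping $f$ of the unit disc $\D$ is inner if it has unimodular radial limits almost everywhere with respect to normalized Lebesgue measure $m$ on $\T$. Suppose that $f(0)=0$ and that $f$ is not a rotation. The iterates $f^n$ then share many properties with lacunary sequences and with independent random variables. For instance, their linear combinations obey a central limit theorem (\cite{NS}, \cite{CFLQ}) and a law of the iterated logarithm (\cite{KT}). This paper is concerned with the set of points of $\T$ where such a combination converges.

Let $\cR$ be the set of $\xi\in\T$ at which every iterate has a unimodular radial limit, denoted by $f^n(\xi)$. It has full measure. By Lindel\"of's Theorem, if $\xi\in\cR$ then $f$ has radial limit $f^{n+1}(\xi)$ at $f^n(\xi)$. Given complex numbers $\{a_n\}$, write
$$
S_N=\sum_{n=1}^Na_nf^n,\qquad V_N=\sum_{n=1}^N|a_n|^2,\qquad F=\sum_{n=1}^\infty a_nf^n .
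$$
If $\{a_n\}$ is bounded, $F$ is analytic in $\D$. Consider the sets
$$
\cB=\Bigl\{\xi\in\cR:\sup_N|S_N(\xi)|<\infty\Bigr\},\qquad \cC=\{\xi\in\cR: S_N(\xi)\text{ has a finite limit}\}.
$$
For $w\in\mathbb{C}\cup\{\infty\}$, let $\cE(w)$ be the set of $\xi\in\cR$ such that $S_N(\xi)\to w$ and $F$ has non-tangential limit $w$ at $\xi$.

The main theorem of Nicolau's paper \cite{N} says that $m(\cB)=m(\cC)=1$ if $\sum|a_n|^2<\infty$, and $m(\cB)=m(\cC)=0$ otherwise. Motivated by a theorem of Paley and Weiss on lacunary series (\cite{We}), he asked whether the series converges to any given value at some point, provided $a_n\to0$ and $\sum|a_n|=\infty$ (\cite[Problem 3]{N}). For finite Blaschke products, Donaire and Nicolau proved that it does (\cite{DN}), and Kakaroumpas and Soler i Gibert showed that the set of such points has Hausdorff dimension one (\cite{KS}). Both proofs use that $f$ is a smooth expanding map of the circle. A general inner function may be discontinuous at every point of $\T$, but we show that the conclusion still holds.

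\begin{theorem}\label{dim}
Let $f$ be inner, with $f(0)=0$ and not a rotation, and let $I\subset\T$ be an arc.
\begin{enumerate}
\item[(a)] If $a_n\to0$ and $\sum|a_n|=\infty$, then $\cE(w)\cap I$ has Hausdorff dimension $1$ for every $w\in\mathbb{C}\cup\{\infty\}$.
\item[(b)] If $\{a_n\}$ is bounded, then $\cB\cap I$ has Hausdorff dimension $1$.
\end{enumerate}
\end{theorem}

Thus the series converges on all of $\cR$ exactly when $\{a_n\}\in\ell^1$, almost everywhere exactly when $\{a_n\}\in\ell^2$, and somewhere on $\cR$ exactly when $a_n\to0$. In the last case it converges on a set of full dimension.

Dimension does not detect how fast $\sum|a_n|^2$ diverges, but Hausdorff measures do. By a \emph{gauge} we mean a continuous increasing function $\varphi$ on $[0,1]$ with $\varphi(0)=0$ such that
$$
\psi(t)=\log\frac{\varphi(t)}{t}
$$
is non-increasing. Let $\cH^\varphi$ be the corresponding Hausdorff measure. The scale attached to the $n$-th iterate is
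$$
\rho_n=\max\{1-|z|: z\in\D,\ |f^n(z)|\ge1/2\},\qquad n\ge0,
$$
where $f^0(z)=z$. We will see that $\rho_n\le\kappa^n$, where $\kappa=(2+|f'(0)|)/3<1$.

\begin{theorem}\label{lower}
Let $f$ be inner, with $f(0)=0$ and not a rotation. Let $\{a_n\}$ be bounded with $\sum|a_n|^2=\infty$, let $\varphi$ be a gauge and let $I\subset\T$ be an arc.
\begin{enumerate}
\item[(a)] If $a_n\to0$ and $\psi(\rho_N)/V_N\to\infty$, then $\cH^\varphi(\cE(w)\cap I)=\infty$ for every $w\in\mathbb{C}$.
\item[(b)] If $\liminf\psi(\rho_N)/V_N>0$, then $\cH^\varphi(\cB\cap I)=\infty$.
\end{enumerate}
\end{theorem}

For finite Blaschke products there is a converse.

\begin{theorem}\label{upper}
Let $f$ be a finite Blaschke product of degree at least $2$ with $f(0)=0$, and let $\Lambda=\max_{\T}|f'|$. Let $\{a_n\}$ be bounded with $\sum|a_n|^2=\infty$ and let $\varphi$ be a gauge.
\begin{enumerate}
\item[(a)] If $\liminf\psi(\Lambda^{-N})/V_N<\infty$, then $\cH^\varphi(\cC)=0$.
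\item[(b)] If $\liminf\psi(\Lambda^{-N})/V_N=0$, then $\cH^\varphi(\cB)=0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{exact}
In the setting of Theorem~\ref{upper}, assume either that $f(z)=z^d$ and $\delta_N=d^{-N}$, or that $V_{2N}=O(V_N)$ and $\delta_N=e^{-N}$. Then $\cH^\varphi(\cB)$ is infinite if $\liminf\psi(\delta_N)/V_N>0$, and zero otherwise. If moreover $a_n\to0$ and $w\in\mathbb{C}$, then $\cH^\varphi(\cC)$ and $\cH^\varphi(\cE(w))$ are infinite if $\psi(\delta_N)/V_N\to\infty$, and zero otherwise.
\end{corollary}

The case $f(z)=z^d$ shows that the conditions on $\varphi$ in Theorem~\ref{lower} cannot be weakened for any sequence of coefficients. Hausdorff measures also distinguish $\cB$ from $\cC$, which Lebesgue measure does not. For example, let $f$ be as in Theorem~\ref{upper}, $a_n=n^{-1/2}$ and $\varphi(t)=t(\log 1/t)^\beta$ near $0$. Then $\cH^\varphi(\cB)=\infty$ and $\cH^\varphi(\cC)=0$ for every $\beta>0$.

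The closest earlier results are those of \cite{KS} for finite Blaschke products. That paper gives a sufficient condition for the level sets to have positive $\cH^\varphi$ measure, which requires certain blocks of coefficients to have comparable $\ell^1$ and $\ell^2$ norms. It also shows that no gauge finer than all the powers $t^s$, $s<1$, works for all sequences at once.

Our next result adds a new equivalent condition to Nicolau's theorem. The coefficients need not be bounded, and $F$ is only controlled along radii.

\begin{theorem}\label{tauber}
Let $f$ be inner, with $f(0)=0$ and not a rotation. Let $\{a_n\}$ be any sequence such that $F=\sum a_nf^n$ converges locally uniformly in $\D$. If $\sup_{r<1}|F(r\xi)|<\infty$ for all $\xi$ in a set of positive measure, then $\sum|a_n|^2<\infty$.
\end{theorem}

Together with \cite[Theorem 1.1 and Corollary 1.3]{N}, this shows that, outside a null set, the series converges at $\xi$ if and only if $F$ has a finite radial limit at $\xi$. This is an almost everywhere answer to Problems 5 and 6 of \cite{N}.

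Finally, Murai proved that a lacunary power series convergent in $\D$ with non-summable coefficients takes every value in $\D$ (\cite{Mu}). Problem 4 of \cite{N} asks whether the same is true for $F$. In contrast with Theorem~\ref{dim}, the answer is negative.

\begin{theorem}\label{omit}
For every bounded sequence $\{a_n\}$ and every complex number $w\ne0$, there is an inner function $f$, with $f(0)=0$ and not a rotation, such that $F$ does not take the value $w$ in $\D$.
\end{theorem}

As in \cite{We}, \cite{N}, \cite{DN} and \cite{KS}, we prove the lower bounds by splitting the series into blocks and using each block to push the partial sum towards its target. Related stopping time constructions for Bloch functions are due to Makarov (\cite{Ma}) and Rohde (\cite{Ro}). The new point is that we construct a random curve in $\D$ instead of nested arcs in $\T$. The curve consists of Brownian paths, one for each block, each conditioned on an event of probability at least $p=p(f)>0$. Every iterate converges along the curve, so its endpoint lies in $\cR$. Each block costs a factor $p^{-1}$ regardless of its length, and this is what gives the sharp gauges.

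Section~\ref{aux} contains auxiliary results. The construction is carried out in Section~\ref{constr}, where Theorems~\ref{dim} and \ref{lower} are proved. Theorem~\ref{upper} and Corollary~\ref{exact} are proved in Section~\ref{up}, and Theorems~\ref{tauber} and \ref{omit} in Section~\ref{rad}. The last section lists what remains open.

\section{Auxiliary results}\label{aux}

Except in the proof of Theorem~\ref{omit}, $f$ is a fixed inner function with $f(0)=0$ which is not a rotation, and $\lambda=f'(0)$. The letters $c$ and $C$ denote positive constants which depend only on $f$ and may change from line to line. We write $D(\alpha,t)$ for the open disc with center $\alpha$ and radius $t$. For the standard facts on planar Brownian motion used below, see \cite{Du}.

The first lemma is a form of \cite[Lemma 2.1]{N}.

\begin{lemma}\label{schwarz}
We have $\rho_{n+1}\le\kappa\rho_n$, and hence $\rho_n\le\kappa^n/2$. If $|z|\le r<1$, then $|f^n(z)|\le q^n$, where $q=(r+|\lambda|)/(1+|\lambda|r)<1$.
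\end{lemma}

\begin{proof}
Schwarz's Lemma applied to $f(z)/z$ gives $|f(z)|\le|z|(|z|+|\lambda|)/(1+|\lambda||z|)$. The second assertion follows by iteration. The same inequality gives $1-|f(z)|\ge(1-|z|^2)/(1+|\lambda||z|)$, so $1-|z|\le\kappa(1-|f(z)|)$ when $|z|\ge1/2$. If $|f^{n+1}(z)|\ge1/2$, then $|z|\ge1/2$ and $1-|f(z)|\le\rho_n$. Hence $1-|z|\le\kappa\rho_n$.
\end{proof}

For $\alpha\in\T$ and $t>0$, the function $U_{\alpha,t}(z)=4t\re(1+t-\overline\alpha z)^{-1}$ is positive and harmonic in $\D$, and
\begin{equation}\label{U}
U_{\alpha,t}\ge1\ \text{ on }\D\cap D(\alpha,t),\qquad U_{\alpha,t}(z)\le\frac{4t}{1-|z|},\quad z\in\D .
\end{equation}
The next lemma is our substitute for expansion on the circle.

\begin{lemma}\label{curve}
There is a universal constant $0<\eta<1/4$ with the following property. If $\gamma$ is a curve in $\D$ and $f^N(\gamma)\subset D(\alpha,\eta)$ for some $\alpha\in\T$, then
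$$
\diam f^n(\gamma)\le5\rho_{N-n}\le3\kappa^{N-n},\qquad 0\le n\le N.
$$
\end{lemma}

\begin{proof}
Replacing $\gamma$ by $f^n(\gamma)$ and $N$ by $N-n$, we may assume $n=0$. Let $c_0>0$ be the probability that Brownian motion started at $-1$ leaves the half-strip $\{x+iy:x<0,\ |y|<1\}$ through its vertical side, and take $\eta=c_0/9$. Write $\rho=\rho_N$ and $h=-\log(1-\rho)\le2\rho$. Since $|f^N|>1/2$ on $\gamma$, this curve lies in $\{1-\rho<|z|<1\}$. So it has a lift $\tilde\gamma$ under the exponential map which lies in $\{-h<\re\zeta<0\}$.

Suppose that $\tilde\gamma$ meets both lines $\operatorname{Im}\zeta=\theta\pm h$ for some $\theta$. Start a Brownian motion at $\zeta_0=-h+i\theta$. With probability $c_0$ it reaches the imaginary axis before these lines, and in that case it meets $\tilde\gamma$. The function $v(\zeta)=U_{\alpha,\eta}(f^N(e^\zeta))$ is positive and harmonic in the left half-plane, and $v\ge1$ on $\tilde\gamma$. Hence $v(\zeta_0)\ge c_0$. But $|f^N(e^{\zeta_0})|\le1/2$ by the definition of $\rho_N$, so \eqref{U} gives $v(\zeta_0)\le8\eta<c_0$. This contradiction shows that the argument oscillates by at most $2h$ along $\gamma$. Therefore $\diam\gamma\le\rho+2h\le5\rho$.
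\end{proof}

We will use the martingale decomposition of Chen, Fu, Lin and Qiu (\cite[Section 2]{CFLQ}), which we now recall. The map $f$ preserves $m$. Let $\cF_n$ be the $\sigma$-algebra on $\T$ generated by $f^n$. These $\sigma$-algebras decrease, and the integer powers of $f^{n+1}$ form an orthonormal basis of $L^2(\cF_{n+1})$. Expanding $f^n$ in this basis gives $\E(f^n|\cF_{n+1})=\overline\lambda f^{n+1}$. Hence $Y_n=f^n-\overline\lambda f^{n+1}$ is a reverse martingale difference sequence, with $|Y_n|\le2$ and $\E(|Y_n|^2|\cF_{n+1})=1-|\lambda|^2$. For complex numbers $b_n$, the sum $X_{i,k}=\sum_{n=i}^kb_nY_n$ is $\cF_i$-measurable, $\E(X_{i,k}|\cF_{k+1})=0$, and
\begin{equation}\label{mom}
\E(|X_{i,k}|^2|\cF_{k+1})=(1-|\lambda|^2)\sum_{n=i}^k|b_n|^2,\qquad
\E(|X_{i,k}|^4|\cF_{k+1})\le C\Bigl(\sum_{n=i}^k|b_n|^2\Bigr)^2 .
\end{equation}
The last estimate is Burkholder's inequality applied to $\mathbf 1_AX_{i,k}$ for $A\in\cF_{k+1}$.

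Given $M\ge1$, define $b_{M-1}=0$ and $b_n=a_n+\overline\lambda b_{n-1}$ for $n\ge M$. Then, for $N\ge M$,
\begin{equation}\label{dec}
\sum_{n=M}^Na_nf^n=X_{M,N}+\overline\lambda b_Nf^{N+1},\qquad
\frac14\sum_{n=M}^N|a_n|^2\le\sum_{n=M}^N|b_n|^2\le\frac1{(1-|\lambda|)^2}\sum_{n=M}^N|a_n|^2 .
\end{equation}

The second estimate in the next lemma is also a case of \cite[Lemma 3.3]{N}.

\begin{lemma}\label{block}
There is $p_0=p_0(f)>0$ with the following property. Let $P=\sum_{n=1}^Na_nf^n$, $P^*=\max_{j\le N}|\sum_{n=1}^ja_nf^n|$ and $s^2=\sum_{n=1}^N|a_n|^2$. Then for any $u\in\T$,
$$
\int_{\T}P^*\,dm\le Cs,\qquad m\{\re(\overline uP)\ge cs\}\ge p_0 .
$$
\end{lemma}

\begin{proof}
We may assume $s>0$. By \eqref{dec}, the $j$-th partial sum equals $X_{1,N}-X_{j+1,N}+\overline\lambda b_jf^{j+1}$. Doob's inequality and \eqref{mom} give $\|P^*\|_4\le Cs$. Since $X_{1,N}$ is orthogonal to $f^{N+1}$, we also have $\|P\|_2\ge cs$. As $P(0)=0$, the function $W=\re(\overline uP)$ has mean zero and $\|W\|_2^2=\|P\|_2^2/2$. H\"older's inequality $\|W\|_2^3\le\|W\|_1\|W\|_4^2$ gives $\int W^+dm=\|W\|_1/2\ge cs$. Now apply the Paley--Zygmund inequality to $W^+$.
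\end{proof}

\section{Lower bounds}\label{constr}

In this section $\{a_n\}$ is bounded. The interaction between the two sides of a cut at the index $N$ will be measured by
$$
e_N=\sum_{n=1}^\infty|a_n|\kappa^{|n-N|}.
$$
The sequence $\{e_N\}$ is bounded, $|a_N|\le e_N$, and $e_N\to0$ if $a_n\to0$. We first describe one step of the construction.

\begin{lemma}\label{step}
There are constants $1/2<r<1$, $0<p<1$ and an integer $T$, depending only on $f$, with the following property. Let $M\ge1$, $N>M+T$, $u\in\T$, and let $z\in\D$ satisfy $|f^M(z)|=r$. Write $s=(V_N-V_M)^{1/2}$ and $\varepsilon=e_M+e_N$. Let $Z_t$ be Brownian motion started at $z$, and let $\tau$ be the first time at which $|f^N(Z_t)|=r$. Then, with probability at least $p$, all of the following hold:
\begin{enumerate}
\item[(i)] $f^M(Z_t)\in D(f^M(z)/r,\eta)$ for $0\le t\le\tau$;
\item[(ii)] $|S_j(Z_t)-S_M(z)|\le C(s+\varepsilon)$ for $M\le j\le N$ and $0\le t\le\tau$;
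\item[(iii)] $\re\bigl(\overline u\,(S_N(Z_\tau)-S_M(z))\bigr)\ge cs-C\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $r$ so close to $1$ that Brownian motion started at $r$ leaves $D(1,\eta)$ before reaching $\T$ with probability at most $p_0/24$. Then choose $T$ so that $|f^T|\le1/2$ on $\{|z|\le r\}$.

Let $\sigma$ be the exit time of $Z$ from $\D$ and let $\zeta=Z_\sigma$. Almost surely $f^n(Z_t)\to f^n(\zeta)\in\T$ as $t\uparrow\sigma$, for every $n$. Since $|f^N(z)|<r$, it follows that $\tau<\sigma$. Write
$$
P=S_N-S_{M+T},\qquad P^*=\max_{M+T<j\le N}|S_j-S_{M+T}|,\qquad s'=(V_N-V_{M+T})^{1/2}.
$$
For a constant $K$ to be chosen, and with $c$ as in Lemma~\ref{block}, consider the events
\begin{align*}
A_1&=\{\re(\overline uP(\zeta))\ge cs'\},&
A_3&=\{f^M(Z_t)\in D(f^M(z)/r,\eta)\text{ for }0\le t<\sigma\},\\
A_2&=\{P^*(Z_t)\le Ks'\text{ for }0\le t<\sigma\},&
A_4&=\{f^N(Z_t)\in D(f^N(Z_\tau)/r,\eta)\text{ for }\tau\le t<\sigma\}.
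\end{align*}
The law of $f^{M+T}(\zeta)$ is harmonic measure from $f^{M+T}(z)$. This point has modulus at most $1/2$, so the law has density between $1/3$ and $3$ with respect to $m$. Now $P$ and $P^*$ are the compositions of $f^{M+T}$ with functions of the type considered in Lemma~\ref{block}. Hence $A_1$ has probability at least $p_0/3$, and $\E P^*(\zeta)\le Cs'$. Since $P^*$ is bounded and subharmonic, the maximal inequality for submartingales provides $K=K(f)$ such that $A_2$ fails with probability at most $p_0/12$. By conformal invariance and the strong Markov property, each of $A_3$ and $A_4$ fails with probability at most $p_0/24$. So the four events occur together with probability at least $p=p_0/6$.

Assume that they do. Then (i) holds. By Lemma~\ref{curve}, the events $A_3$ and $A_4$ give, respectively,
$$
|S_M(Z_t)-S_M(z)|\le3e_M\quad(t\le\tau),\qquad |P(Z_\tau)-P(\zeta)|\le3e_N .
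$$
Moreover $\sum_{M<n\le M+T}|a_n|\le\kappa^{-T}e_M$, and in particular $s-\kappa^{-T}e_M\le s'\le s$. Now (ii) follows from $A_2$, and (iii) follows from $A_1$.
\end{proof}

From now on $r$, $p$ and $T$ are fixed. A \emph{sequence of cuts} is a sequence of positive integers $N_0<N_1<\cdots$ with $N_{k+1}-N_k>T$. Given such a sequence, write
$$
s_k=(V_{N_{k+1}}-V_{N_k})^{1/2},\qquad\varepsilon_k=e_{N_k}+e_{N_{k+1}},\qquad h_k=s_k+\varepsilon_k .
$$

\begin{lemma}\label{main}
There are constants $c_1,C_1>0$, depending only on $f$, with the following property. Let $I$ be an arc, let $\{N_k\}$ be a sequence of cuts and put $g_k=c_1s_k-C_1\varepsilon_k$. Assume one of the following.
\begin{enumerate}
\item[(a)] $E=\cE(w)$ for some $w\in\mathbb{C}\cup\{\infty\}$, $h_k\to0$, $\sum g_k=+\infty$ and
\begin{equation}\label{drift}
\liminf_{i\to\infty}\ \inf_{j\ge i}\sum_{k=i}^jg_k\ge0 .
\end{equation}
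\item[(b)] $E=\cB$, the sequence $\{h_k\}$ is bounded and $g_k\ge0$ for all $k$.
\end{enumerate}
Then there are a probability measure $\mu$ carried by $E\cap I$ and a constant $K$ such that, for every $k$ and every arc $J$,
\begin{equation}\label{frost}
\mu(J)\le Kp^{-k}m(J)\qquad\text{if }m(J)\ge\rho_{N_k}.
\end{equation}
\end{lemma}

\begin{proof}
We may discard finitely many cuts, since \eqref{frost} for the shortened sequence implies \eqref{frost} for the original one. So we can take $N_0$ as large as needed. In case (b) put $w=0$.

\medskip\noindent\emph{1. The curve.} Fix $\xi_0\in\cR$ in the interior of $I$, and a point $z_0$ on the radius ending at $\xi_0$ with $|f^{N_0}(z_0)|=r$. Note that $|z_0-\xi_0|\le\rho_{N_0}$. Suppose that $z_k$ has been constructed, with $|f^{N_k}(z_k)|=r$, and let $W_k=S_{N_k}(z_k)$. Put $u_k=(w-W_k)/|w-W_k|$, or $u_k=1$ if $w=W_k$ or $w=\infty$. Apply Lemma~\ref{step} with $M=N_k$, $N=N_{k+1}$, $z=z_k$ and $u=u_k$. Let $\gamma_k$ be the Brownian path from $z_k$ stopped at $\tau$, conditioned on (i)--(iii), and let $z_{k+1}$ be its endpoint. This defines a random curve $\Gamma$ in $\D$, the concatenation of $\gamma_0,\gamma_1,\dots$

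By (i) and Lemmas~\ref{curve} and \ref{schwarz}, if $0\le n\le N_k$ and $z\in\gamma_l$ for some $l\ge k$, then
\begin{equation}\label{cauchy}
|f^n(z)-f^n(z_k)|\le5\sum_{i\ge k}\rho_{N_i-n}\le C\rho_{N_k-n}.
\end{equation}
Also $1-|f^n(z_k)|\le\rho_{N_k-n}$, because $|f^{N_k}(z_k)|>1/2$. Taking $n=0$, we see that $\Gamma$ ends at a point $\xi\in\T$ with
\begin{equation}\label{near}
|\xi-z_k|\le C\rho_{N_k},\qquad k\ge0 .
\end{equation}
In particular $\xi\in I$ if $N_0$ is large. For $n\ge1$, we see that $f^n$ has a unimodular limit along $\Gamma$. By Lindel\"of's Theorem, this is also its radial limit at $\xi$. Hence $\xi\in\cR$, and \eqref{cauchy} holds for $z=\xi$ as well.

\medskip\noindent\emph{2. The measure.} Let $\mu$ be the law of $\xi$. Each conditioning is on an event of probability at least $p$. So the law of $z_k$ is at most $p^{-k}$ times the law of an unconditioned Brownian motion from $z_0$, evaluated at a stopping time which precedes its exit from $\D$. Let $J$ be an arc with center $\alpha$ and $m(J)\ge\rho_{N_k}$. If $\xi\in J$, then $z_k\in D(\alpha,Cm(J))$ by \eqref{near}. By \eqref{U}, Brownian motion from $z_0$ visits this disc before leaving $\D$ with probability at most $4Cm(J)/(1-|z_0|)$. This proves \eqref{frost}.

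\medskip\noindent\emph{3. The partial sums.} Let $N_k\le j\le N_{k+1}$. Estimate \eqref{cauchy}, with $k+1$ in place of $k$, gives $|S_j(\xi)-S_j(z_{k+1})|\le Ce_{N_{k+1}}$. Hence by (ii),
\begin{equation}\label{sums}
|S_j(\xi)-W_k|\le Ch_k .
\end{equation}
On $\gamma_k$ we have $|f^{N_{k+1}}|\le r$. So (ii) and Lemma~\ref{schwarz} give
\begin{equation}\label{along}
|F(z)-W_k|\le Ch_k+C\sup_{n>N_{k+1}}|a_n|,\qquad z\in\gamma_k .
\end{equation}

For the rest of the proof, let $c$ and $C$ be the constants of Lemma~\ref{step}, and put $c_1=c/2$, $C_1=C+c$. The increment $\Delta_k=W_{k+1}-W_k$ satisfies $|\Delta_k|\le Ch_k$ and $\re(\overline{u_k}\Delta_k)\ge cs_k-C\varepsilon_k$. If $w=\infty$, then $\re\Delta_k\ge g_k$, and so $W_k\to\infty$.

Assume $w\in\mathbb{C}$ and write $d_k=|w-W_k|$. Then $d_{k+1}^2=d_k^2-2d_k\re(\overline{u_k}\Delta_k)+|\Delta_k|^2$. If $d_k>C^2h_k/c$, we deduce
$$
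d_{k+1}\le d_k-\re(\overline{u_k}\Delta_k)+\frac{|\Delta_k|^2}{2d_k}\le d_k-cs_k+C\varepsilon_k+\frac c2h_k\le d_k-g_k .
$$
Otherwise $d_{k+1}\le C'h_k$, where $C'=C+C^2/c$. Thus $d_{k+1}\le\max\{d_k-g_k,\,C'h_k\}$ for all $k$.

In case (b) it follows that $\{d_k\}$ is bounded, and \eqref{sums} gives $\xi\in\cB$. In case (a), iterating from $i$ to $j$ gives
$$
d_{j+1}\le\max\Bigl\{d_i-\sum_{k=i}^jg_k,\ \max_{i\le l\le j}\Bigl(C'h_l-\sum_{k=l+1}^jg_k\Bigr)\Bigr\}.
$$
For fixed $i$, the first term tends to $-\infty$ as $j\to\infty$. By \eqref{drift}, the second is less than any given positive number if $i$ is large, uniformly in $j$. Hence $d_k\to0$.

So in case (a) we always have $W_k\to w$. Since $h_k\to0$, we also have $a_n\to0$. By \eqref{sums} and \eqref{along}, $S_j(\xi)\to w$ and $F$ tends to $w$ along $\Gamma$. Since $\{a_n\}$ is bounded, $F$ is a Bloch function (\cite[Theorem 4.3]{N}), and hence normal. By the Lehto--Virtanen Theorem (\cite{LV}), an asymptotic value of a normal function at a boundary point is also its non-tangential limit there. Hence $\xi\in\cE(w)$.
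\end{proof}

It remains to choose the cuts.

\begin{proof}[Proof of Theorem~\ref{lower}]
In both cases we will find cuts which satisfy the corresponding hypothesis of Lemma~\ref{main} and
\begin{equation}\label{cost}
\psi(\rho_{N_k})\ge2k\log(1/p)\qquad\text{for all large }k.
\end{equation}
This is enough. Indeed, if $\rho_{N_{k+1}}\le m(J)<\rho_{N_k}$ and $k$ is large, then \eqref{frost} gives
$$
\frac{\mu(J)}{\varphi(m(J))}\le Kp^{-k-1}e^{-\psi(\rho_{N_k})}\le Kp^{k-1}.
$$
So $\mu(J)=o(\varphi(m(J)))$ uniformly as $m(J)\to0$, and every set carrying $\mu$ has infinite $\cH^\varphi$ measure.

(a) For large $N$, put
$$
A_N=\sup_{n\ge N}e_n,\qquad\theta_N=\sup_{n\ge N}\frac{V_n}{\psi(\rho_n)},\qquad\sigma_N=A_N^{1/2}+\theta_N^{1/4}.
$$
These sequences are positive and decrease to $0$. Take $N_0$ large, and let $N_{k+1}$ be the least integer with $V_{N_{k+1}}-V_{N_k}\ge\sigma_{N_k}^2$. Then
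$$
\sigma_{N_k}\le s_k\le\sigma_{N_k}+A_{N_k},\qquad\varepsilon_k\le2A_{N_k}\le2A_{N_k}^{1/2}s_k,\qquad N_{k+1}-N_k\ge\frac{s_k^2}{A_{N_k}^2}\ge\frac1{A_{N_k}} .
$$
If $N_0$ is large enough, $\{N_k\}$ is therefore a sequence of cuts with $g_k\ge c_1s_k/2$ and $h_k\to0$. Since $\sum s_k^2=\infty$, we have $\sum g_k=\infty$. Finally $V_{N_k}\ge k\sigma_{N_k}^2\ge k\theta_{N_k}^{1/2}$. Hence $\psi(\rho_{N_k})\ge V_{N_k}/\theta_{N_k}\ge k\theta_{N_k}^{-1/2}$, which gives \eqref{cost}.

(b) Let $A=\sup_ne_n$, and let $b>0$ satisfy $\psi(\rho_N)\ge bV_N$ for large $N$. Fix a large number $\sigma$. Take $N_0=1$, and let $N_{k+1}$ be the least integer with $V_{N_{k+1}}-V_{N_k}\ge\sigma^2$. Then $\sigma\le s_k\le\sigma+A$, $\varepsilon_k\le2A$ and $N_{k+1}-N_k\ge\sigma^2/A^2$. Also $\psi(\rho_{N_k})\ge bk\sigma^2$ for large $k$. All the requirements are met if $\sigma$ is large enough.
\end{proof}

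\begin{proof}[Proof of Theorem~\ref{dim}]
(a) We adapt the choice of short blocks in \cite{We} and \cite{N}. Fix a large integer $L>T$, and let $N_k$ minimize $e_N$ among the $L$ integers $N\in[(2k+1)L,(2k+2)L)$. Then $L<N_{k+1}-N_k<3L$, and so $h_k\to0$.

For $i\le j$, write $\Sigma=\sum_{N_i<n\le N_{j+1}}|a_n|$. By the Cauchy--Schwarz inequality, $\sum_{k=i}^js_k\ge(3L)^{-1/2}\Sigma$. Summing geometric series gives, for any $P\le Q$,
$$
\sum_{N=P}^Qe_N\le C\Bigl(\sum_{P\le n\le Q}|a_n|+e_P+e_Q\Bigr).
$$
Since each $e_{N_k}$ is at most the mean of $e_N$ over its interval, we obtain
$$
\sum_{k=i}^j\varepsilon_k\le\frac2L\sum_{N=N_i-L}^{N_{j+1}+L}e_N\le\frac CL\,\Sigma+C\sup_{N\ge N_i-L}e_N .
$$
So for every sufficiently large $L$,
$$
\sum_{k=i}^jg_k\ge\frac{c_1}{2(3L)^{1/2}}\,\Sigma-C\sup_{N\ge N_i-L}e_N .
$$
This gives both $\sum g_k=+\infty$ and \eqref{drift}. Let $\mu$ be the measure provided by Lemma~\ref{main}. Given an arc $J$, apply \eqref{frost} with the least $k\ge0$ such that $\kappa^{kL}\le m(J)$, which is allowed because $\rho_{N_k}\le\kappa^{kL}$. We get
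$$
\mu(J)\le Kp^{-1}m(J)^{1-\beta/L},\qquad\beta=\frac{\log p}{\log\kappa}.
$$
Hence $\cE(w)\cap I$ has dimension at least $1-\beta/L$. Now let $L\to\infty$.

(b) If $\sum|a_n|^2<\infty$, then $m(\cB)=1$ by \cite[Theorem 1.1]{N}. Otherwise apply part (b) of Theorem~\ref{lower} with $\varphi(t)=t^{1-\delta}$, $0<\delta<1$. Its hypothesis holds because $\psi(\rho_N)\ge\delta N\log(1/\kappa)$ and $V_N=O(N)$.
\end{proof}

\section{Upper bounds}\label{up}

We begin with an estimate which is valid for every inner function. For $0\le j<N$ and $L>0$, let
$$
G(j,N,L)=\{\xi\in\cR:|S_n(\xi)-S_j(\xi)|\le L\text{ for }j<n\le N\},\qquad A_j=\sup_{n>j}|a_n|.
$$

\begin{lemma}\label{small}
We have $m(G(j,N,L))\le C\exp\bigl(-c(V_N-V_j)/(L+A_j)^2\bigr)$.
\end{lemma}

\begin{proof}
Use \eqref{dec} with $M=j+1$. Then $|b_n|\le A_j/(1-|\lambda|)$. Put $D=2L+2A_j/(1-|\lambda|)$. On $G(j,N,L)$ we have $|X_{i,k}|\le D$ whenever $j<i\le k\le N$.

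Let $H=4/(1-|\lambda|^2)$. Split $(j,N]$ into $\ell$ consecutive intervals, on each of which $\sum|b_n|^2$ lies in $[HD^2,(H+1)D^2]$, and a remainder on which this sum is less than $HD^2$. By \eqref{dec}, $\ell+1\ge c(V_N-V_j)/D^2$. If $[i,k]$ is one of the $\ell$ intervals, then $\E(|X_{i,k}|^2|\cF_{k+1})\ge4D^2$. By \eqref{mom} and the Paley--Zygmund inequality, the conditional probability of $\{|X_{i,k}|\le D\}$ given $\cF_{k+1}$ is at most $1-c$. The sums over the later intervals are $\cF_{k+1}$-measurable. Conditioning successively, we get $m(G(j,N,L))\le(1-c)^\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Here $\cR=\T$ and $\Lambda\ge2$. Write $G(j,L)=\bigcap_{N>j}G(j,N,L)$. Divide $\T$ into $\lceil\Lambda^N\rceil$ equal arcs. If $\xi$ and $\xi'$ lie in the same arc, then $|f^n(\xi)-f^n(\xi')|\le2\pi\Lambda^{n-N}$ for $n\le N$. So each arc which meets $G(j,L)$ is contained in $G(j,N,L+4\pi A_j)$. The arcs have measure at least $\Lambda^{-N}/2$ and at most $\Lambda^{-N}$. By Lemma~\ref{small}, the sum of $\varphi(m(J))$ over the arcs $J$ which meet $G(j,L)$ is at most
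$$
C\exp\Bigl(\psi(\Lambda^{-N})-c\,\frac{V_N-V_j}{(L+A_j)^2}\Bigr).
$$
Since $V_N\to\infty$, it follows that
\begin{equation}\label{null}
\cH^\varphi(G(j,L))=0\qquad\text{if}\qquad\liminf_{N\to\infty}\frac{\psi(\Lambda^{-N})}{V_N}<\frac c{(L+A_j)^2}.
\end{equation}
Part (b) follows because $\cB=\bigcup_{L\in\mathbb{N}}G(0,L)$. In part (a) we may assume $a_n\to0$, since otherwise $\cC$ is empty. Choose $L>0$ and $j_0$ so that the inequality in \eqref{null} holds for all $j\ge j_0$. Then use $\cC\subset\bigcup_{j\ge j_0}G(j,L)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{exact}]
If $f(z)=z^d$, then $\Lambda=d$, and $\rho_N=1-2^{-1/d^N}$ is comparable to $d^{-N}$. Hence $\psi(\rho_N)=\psi(d^{-N})+O(1)$, and Theorems~\ref{lower} and \ref{upper} give the result.

Assume now that $V_{2N}=O(V_N)$. Then $V_{\lfloor xN\rfloor}$ is comparable to $V_N$ for large $N$, for each fixed $x>0$. With $N'=\lfloor N\log(1/\kappa)\rfloor$ and $N''=\lfloor N/\log\Lambda\rfloor$, we have $\psi(\rho_N)\ge\psi(e^{-N'})$ and $\psi(\Lambda^{-N''})\le\psi(e^{-N})$. So each condition on $\psi(e^{-N})/V_N$ in the statement, or its failure, implies the corresponding hypothesis of Theorem~\ref{lower}, or of Theorem~\ref{upper}, respectively.
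\end{proof}

\section{Radial limits and omitted values}\label{rad}

We need Bagemihl's Ambiguous Point Theorem (\cite{Ba}). It says that, for an arbitrary function $G\colon\D\to\mathbb{C}\cup\{\infty\}$, only countably many $\alpha\in\T$ can be the endpoint of two simple arcs in $\D$ along which $G$ has disjoint cluster sets. Since every curve in $\D$ ending at $\alpha$ contains a simple arc ending at $\alpha$, the same holds for curves. The last part of the proof below is modelled on Zygmund's argument for lacunary series (\cite[Chapter V]{Zy}).

\begin{proof}[Proof of Theorem~\ref{tauber}]
Choose $L$ so that $A=\{\xi\in\cR:\sup_{r<1}|F(r\xi)|\le L\}$ has measure $\beta>0$. Fix $N$. Define $G(z)=\sum_{n>N}a_nf^{n-N-1}(z)$ for $z\in f^{N+1}(\D)$, and $G=0$ at the remaining points of $\D$. Then $F=S_N+G\circ f^{N+1}$.

If $\xi\in A$, the curve $r\mapsto f^{N+1}(r\xi)$ ends at $f^{N+1}(\xi)$, and the cluster values of $G$ along it lie within distance $L$ of $-S_N(\xi)$. By Bagemihl's Theorem, for all but countably many $\alpha\in\T$,
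$$
|S_N(\xi)-S_N(\xi')|\le2L\qquad\text{if }\xi,\xi'\in A\text{ and }f^{N+1}(\xi)=f^{N+1}(\xi')=\alpha .
$$
Use \eqref{dec} with $M=1$, let $j\le N$ and write $X=X_{j,N}$. For the same pairs of points we get $|X(\xi)-X(\xi')|\le D_j$, where $D_j=2L+4\sum_{n<j}|b_n|$ does not depend on $N$. Square this inequality and integrate over $A\times A$, in both variables against the conditional distribution of $m$ given $f^{N+1}=\alpha$. Writing $\chi_n=\E(\mathbf 1_A|\cF_n)$, we obtain
$$
\chi_{N+1}\,\E(\mathbf 1_A|X|^2\,|\,\cF_{N+1})-|\E(\mathbf 1_AX\,|\,\cF_{N+1})|^2\le D_j^2\qquad\text{a.e.}
$$
Since $X$ is $\cF_j$-measurable, $\mathbf 1_A$ can be replaced by $\chi_j$ in both conditional expectations. Since $\E(X|\cF_{N+1})=0$, it can be replaced by $\chi_j-\beta$ in the second one. Integrating,
$$
D_j^2\ge\int_{\T}\chi_{N+1}\chi_j|X|^2\,dm-\int_{\T}|\chi_j-\beta|^2|X|^2\,dm\ge\beta^2\|X\|_2^2-3\|\chi_j-\beta\|_2\|X\|_4^2 .
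$$
In the last step we used the Cauchy--Schwarz inequality, $0\le\chi_n\le1$ and $\|\chi_{N+1}-\beta\|_2\le\|\chi_j-\beta\|_2$.

The map $f$ is exact (\cite{Ne}), that is, $\bigcap_n\cF_n$ is trivial. Hence $\|\chi_j-\beta\|_2\to0$ as $j\to\infty$. By \eqref{mom}, $\|X\|_4^2\le C\|X\|_2^2$. So we can fix $j$ such that $\beta^2\|X_{j,N}\|_2^2\le2D_j^2$ for all $N\ge j$. By \eqref{mom}, $\sum|b_n|^2<\infty$, and then $\sum|a_n|^2<\infty$ by \eqref{dec}.
\end{proof}

For Theorem~\ref{omit} we write $F=G\circ f$, and look for an inner function $f$ which omits $G^{-1}(w)$. As $G$ depends on $f$, this is a fixed point problem.

\begin{proof}[Proof of Theorem~\ref{omit}]
For a domain $\Omega\subset\D$ containing $0$, let $\pi_\Omega\colon\D\to\Omega$ be the universal covering map with $\pi_\Omega(0)=0$ and $\pi_\Omega'(0)>0$. By lifting and Schwarz's Lemma, every analytic $h\colon\D\to\Omega$ with $h(0)=0$ satisfies $|h'(0)|\le\pi_\Omega'(0)$, and $h'(0)=\pi_\Omega'(0)$ only if $h=\pi_\Omega$.

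Let $\lambda_0=\pi_{\D\setminus\{1/2\}}'(0)<1$. Let $\mathcal K$ be the set of analytic selfmappings $f$ of $\D$ with $f(0)=0$ and $|f'(0)|\le\lambda_0$. It is convex, and compact for locally uniform convergence. For $f\in\mathcal K$ put
$$
G_f=\sum_{n=1}^\infty a_nf^{n-1},\qquad\Omega(f)=\D\setminus\bigl(\{1/2\}\cup G_f^{-1}(w)\bigr),\qquad\Phi(f)=\pi_{\Omega(f)} .
$$
The second estimate of Lemma~\ref{schwarz} does not use that $f$ is inner, and it is uniform on $\mathcal K$. So $G_f$ is analytic in $\D$ and depends continuously on $f$. Since $G_f(0)=0\ne w$, the set $\D\setminus\Omega(f)$ is discrete in $\D$ and does not contain $0$. Hence $\Phi$ is well defined and maps $\mathcal K$ into itself.

We check that $\Phi$ is continuous, by the usual kernel convergence argument. Let $f_j\to f$. By compactness we may assume $\Phi(f_j)\to h$, and we must show that $h=\Phi(f)$. The functions $G_{f_j}\circ\Phi(f_j)-w$ and $\Phi(f_j)-1/2$ have no zeros, and their limits do not vanish at $0$. By Hurwitz's Theorem, $h(\D)\subset\Omega(f)$. For $0<t<1$, the compact set $\Phi(f)(t\overline\D)$ lies in $\Omega(f_j)$ for large $j$, and so $\Phi(f_j)'(0)\ge t\,\Phi(f)'(0)$. Hence $h'(0)\ge\Phi(f)'(0)$, which forces $h=\Phi(f)$.

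By the Schauder--Tychonoff Theorem, there is $f\in\mathcal K$ with $f=\pi_{\Omega(f)}$. The radial limits of a covering map lie on the boundary of its range, which here is the union of $\T$ and a countable set. A non-constant bounded analytic function has a given radial limit only on a null set. Hence $f$ is inner. It is not a rotation because it omits $1/2$. Finally, $F=G_f\circ f$ omits $w$ because $f$ omits $G_f^{-1}(w)$.
\end{proof}

\section{Open problems}

The results above leave the following questions unanswered.

\paragraph{Problem 1.} If $\{a_n\}\in\ell^2\setminus\ell^1$, the set $\cC$ has full measure, and for $\cE(w)$ we have only determined the dimension. Which gauges give it positive measure?

\paragraph{Problem 2.} The upper bounds in Theorem~\ref{upper} are proved only for finite Blaschke products. For which other inner functions does the criterion of Corollary~\ref{exact} hold?

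\paragraph{Problem 3.} The function $f$ in Theorem~\ref{omit} is a covering map of infinite degree. Can $F$ omit a value when $f$ is a finite Blaschke product and $\sum|a_n|=\infty$?

\begin{thebibliography}{CFLQ}

\bibitem[Ba]{Ba} \textsc{Bagemihl, F.} Curvilinear cluster sets of arbitrary functions. \emph{Proc.\ Nat.\ Acad.\ Sci.\ U.S.A.} \textbf{41} (1955), 379--382.

\bibitem[CFLQ]{CFLQ} \textsc{Chen, Y.; Fu, X.; Lin, Z.; Qiu, Y.} Normal approximation for iterated inner functions. arXiv:2604.16002.

\bibitem[DN]{DN} \textsc{Donaire, J.\ J.; Nicolau, A.} Iterates of Blaschke products and Peano curves. \emph{Int.\ Math.\ Res.\ Not.}; arXiv:2111.09828.

\bibitem[Du]{Du} \textsc{Durrett, R.} \emph{Brownian motion and martingales in analysis}. Wadsworth, Belmont, CA, 1984.

\bibitem[KS]{KS} \textsc{Kakaroumpas, S.; Soler i Gibert, O.} Preimages under linear combinations of iterates of finite Blaschke products. arXiv:2311.02717.

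\bibitem[KT]{KT} \textsc{Kumar, P.; Tripathi, R.} Law of iterated logarithm for inner functions. arXiv:2607.20164.

\bibitem[LV]{LV} \textsc{Lehto, O.; Virtanen, K.\ I.} Boundary behaviour and normal meromorphic functions. \emph{Acta Math.} \textbf{97} (1957), 47--65.

\bibitem[Ma]{Ma} \textsc{Makarov, N.\ G.} Probability methods in the theory of conformal mappings. \emph{Leningrad Math.\ J.} \textbf{1} (1990), 1--56.

\bibitem[Mu]{Mu} \textsc{Murai, T.} The value-distribution of lacunary series and a conjecture of Paley. \emph{Ann.\ Inst.\ Fourier} \textbf{31} (1981), 135--156.

\bibitem[Ne]{Ne} \textsc{Neuwirth, J.\ H.} Ergodicity of some mappings of the circle and the line. \emph{Israel J.\ Math.} \textbf{31} (1978), 359--367.

\bibitem[N]{N} \textsc{Nicolau, A.} Convergence of linear combinations of iterates of an inner function. arXiv:2103.07238. Results and problems are numbered as in the version of March 2021.

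\bibitem[NS]{NS} \textsc{Nicolau, A.; Soler i Gibert, O.} A central limit theorem for inner functions. \emph{Adv.\ Math.} \textbf{401} (2022), 108318.

\bibitem[Ro]{Ro} \textsc{Rohde, S.} The boundary behavior of Bloch functions. \emph{J.\ London Math.\ Soc.\ (2)} \textbf{48} (1993), 488--499.

\bibitem[We]{We} \textsc{Weiss, M.} Concerning a theorem of Paley on lacunary power series. \emph{Acta Math.} \textbf{102} (1959), 225--238.

\bibitem[Zy]{Zy} \textsc{Zygmund, A.} \emph{Trigonometric series}. Third edition. Cambridge University Press, Cambridge, 2002.

\end{thebibliography}
\end{document}
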